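\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A constant term proof of Jang's criterion]{A constant term proof of Jang's criterion for Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of D. Jang states that a symplectic circle action on a closed connected symplectic manifold, with a non-empty finite fixed point set, is Hamiltonian if no odd number of its weights add up to zero. We prove this theorem in a few lines, by taking the constant term of a single Laurent polynomial. We also give a short proof, without cases, of Jang's related criterion in terms of the absolute values of the weights. As applications, we recover the results on semi-free actions and on sums of three weights.
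\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed symplectic manifold has fixed points, and one would like to know when the converse holds. It holds for K\"ahler manifolds \cite{Fr}, in dimension four \cite{MD}, and for semi-free actions with isolated fixed points \cite{TW}. It fails in general, even if the fixed points are isolated: S. Tolman \cite{T} constructs a non-Hamiltonian action in dimension six with $32$ fixed points, whose weights are $\{1,1,-2\}$ and $\{-1,-1,2\}$.

In this paper, we are concerned with a criterion of D. Jang, which says that an odd relation among the weights, such as $1+1-2=0$, is present in every such example. Throughout, manifolds are connected and have positive dimension, and collections are counted with multiplicity. Let $W_p$ be the collection of weights at a fixed point $p$, and let $W$ be the smallest collection that contains every $W_p$. Thus an integer occurs in $W$ as many times as it occurs at a fixed point where it is most frequent.

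\begin{theorem}\label{main} \cite[Theorem 1.1]{J}
Let the circle act symplectically on a closed symplectic manifold, with a non-empty finite fixed point set. If no subcollection of $W$ with an odd number of members has sum zero, then the action is Hamiltonian.
\end{theorem}

In \cite{J}, this theorem is approached through a second criterion. Let $A=\{a_1,\dots,a_l\}$ be the smallest collection that contains $\{|w| : w\in W_p\}$ for every fixed point $p$. For $S\subset\{1,\dots,l\}$, put $a_S=\sum_{j\in S}a_j$, and let $A_i=\{a_S : |S|=i\}$.

\begin{theorem}\label{abs} \cite[Theorem 3.1]{J}
Let the circle act symplectically on a closed symplectic manifold of dimension $2n$, with a non-empty finite fixed point set. Suppose that for some $i$ with $0<i<n$, the set $A_i$ is disjoint from every $A_j$ with $j-i$ odd. Then the action is Hamiltonian.
\end{theorem}

The proof in \cite{J} is an induction through the coefficients of the Hirzebruch $\chi_y$-genus. It splits into six cases, and uses a further lemma on primitive weights to find fixed points of adjacent indices. We prove Theorem \ref{main} directly from the Todd genus, with no induction, no cases, and no lemma on weights. We then prove Theorem \ref{abs} separately, since neither of the two hypotheses implies the other (Remark \ref{compare}).

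The closest earlier arguments are the following. K. Feldman \cite{Fe} observes that the Todd genus decides whether an action with isolated fixed points is Hamiltonian. P. Li \cite{L} treats semi-free actions, and the six-dimensional actions of L. Godinho \cite{G}, by writing the fixed point formula for the Todd genus over a common denominator. Jang \cite{J} does this for general weights, and notes that only sums of opposite parities can cancel. All three ideas are used here. In \cite{L} and \cite{J}, the exponents are first made positive, and the monomial contributed by a fixed point then depends on its negative weights. What we add is to keep the signs of the weights and to use $W$ itself as the common denominator. Every fixed point then contributes positively to one and the same coefficient, the constant term.

\section{Background and Notation}

Let the circle act on a closed symplectic manifold $(M,\omega)$ of dimension $2n$, preserving $\omega$, and let $X$ be the generating vector field. The one-form $\iota_X\omega$ is closed, and the action is \textbf{Hamiltonian} if this form is exact. Assume that the fixed point set $M^{S^1}$ is finite. Near a fixed point $p$ there are Darboux coordinates $u\in\mathbb{C}^n$ in which $\lambda\in S^1$ acts by $u\mapsto(\lambda^{w_1}u_1,\dots,\lambda^{w_n}u_n)$. The non-zero integers $w_1,\dots,w_n$ are the \textbf{weights} at $p$. Denote by $d_p$ the number of negative weights at $p$, and by $N^k$ the number of fixed points with $d_p=k$.

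We need two classical facts, both of which also underlie \cite{J}. For completeness we recall their proofs, from the index theorem and from Morse theory. The first goes back to Atiyah--Hirzebruch \cite{AH}, Kosniowski \cite{K}, and Lusztig; we follow \cite[Section 2]{L}.

\begin{lem}\label{rigid}
As rational functions of $t$ and $z$,
\begin{equation}\label{chi}
\sum_{p\in M^{S^1}}\ \prod_{w\in W_p}\frac{1-zt^w}{1-t^w}=\sum_{k=0}^n N^kz^k.
\end{equation}
In particular, at $z=0$,
\begin{equation}\label{todd}
\sum_{p\in M^{S^1}}\ \prod_{w\in W_p}\frac{1}{1-t^w}=N^0.
\end{equation}
\end{lem}

\begin{proof}
Choose an invariant almost complex structure compatible with $\omega$. By the Atiyah--Bott--Segal--Singer fixed point formula \cite{AS}, the coefficient of $(-z)^k$ on the left of \eqref{chi} is the equivariant index of $\bar\partial+\bar\partial^*$ on forms of type $(k,\ast)$. It is therefore the character of a finite-dimensional virtual representation of the circle, that is, a Laurent polynomial in $t$. The summand of $p$ tends to $z^{d_p}$ as $t\to0$, and to $z^{n-d_p}$ as $t\to\infty$. A Laurent polynomial with finite limits at $0$ and $\infty$ is constant, and the limit at $0$ gives its value.
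\end{proof}

The second fact is due to D. McDuff \cite{MD}.

\begin{lem}\label{min}
If $N^0>0$, then the action is Hamiltonian.
\end{lem}

\begin{proof}
The form $\alpha=-\iota_X\omega$ vanishes exactly at the fixed points, and near each of them it equals $d(\frac12\sum_j w_j|u_j|^2)$. Suppose that $\alpha$ is not exact. Every class in $H^1(M;\mathbb{R})$ has a representative that vanishes near $M^{S^1}$. By adding a small such form and rescaling, we arrange that the group of periods of $\alpha$ is $\mathbb{Z}$, without changing its zeros or their Morse indices. On the associated connected infinite cyclic cover, $\alpha=df$, where $f$ is a proper Morse function that is unbounded below and has only even indices.

As there is no critical point of index one, components of $\{f\le c\}$ never merge when $c$ increases. Since the cover is connected, $\{f\le c\}$ is therefore connected for every regular value $c$. But a fixed point with $d_p=0$ lifts to a local minimum $q$ of $f$, and for $c$ slightly above $f(q)$, a small ball around $q$ is a component of $\{f\le c\}$. So $f$ is bounded below, a contradiction.
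\end{proof}

\section{Odd Sums of Weights and Hamiltonian Actions}

We begin with the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the action is not Hamiltonian, so that $N^0=0$ by Lemma \ref{min}. Multiplying \eqref{todd} by $\prod_{w\in W}(1-t^w)$, we get
\[
\sum_{p\in M^{S^1}}\ \prod_{w\in W\setminus W_p}(1-t^w)=0.
\]
Expand each product. Its constant term is the sum of $(-1)^{|S|}$ over all ways to choose a subcollection $S$ of $W\setminus W_p$ with sum zero. By hypothesis every such $S$ has even size, and the empty collection is one of them. Hence each product has constant term at least $1$. Since there is a fixed point, the products cannot add up to zero.
\end{proof}

The proof uses the hypothesis only for the smaller collections $W\setminus W_p$. A sum of an odd number of terms $\pm1$ is odd, so we recover the following.

\begin{cor} \cite{TW}
A semi-free symplectic circle action on a closed symplectic manifold, with a non-empty finite fixed point set, is Hamiltonian.
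\end{cor}

Next, we turn to the criterion in terms of absolute values. We use the non-cancellation argument of \cite{J}, but apply it to all powers of $z$ at once. We write $\triangle$ for the symmetric difference of sets.

\begin{proof}[Proof of Theorem \ref{abs}]
For each fixed point $p$, choose $D_p\subset I_p\subset\{1,\dots,l\}$ so that the weights at $p$ are $-a_j$ for $j\in D_p$ and $a_j$ for $j\in I_p\setminus D_p$. Thus $|I_p|=n$ and $|D_p|=d_p$. The factor in \eqref{chi} that belongs to a weight $-a$ equals $(z-t^a)/(1-t^a)$. Hence clearing denominators and expanding gives
\[
\sum_{p\in M^{S^1}}\ \sum_{S\subset\{1,\dots,l\}}(-1)^{|S|}\,t^{a_S}\,z^{|D_p\triangle(S\cap I_p)|}
=\Big(\sum_{k=0}^nN^kz^k\Big)\prod_{j=1}^l(1-t^{a_j}).
\]
By hypothesis, all terms on the left whose $t$-exponent lies in $A_i$ have the sign $(-1)^i$, so none of them cancels. Comparing with the right side, we see that $N^{|D_p\triangle S|}>0$ for every $p$ and every $S\subset I_p$ with $|S|=i$. After relabelling $I_p$, this says that for all $D,S\subset\{1,\dots,n\}$ with $|S|=i$,
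\begin{equation}\label{flip}
N^{|D|}>0\quad\Longrightarrow\quad N^{|D\triangle S|}>0.
\end{equation}
Since $0<i<n$, every two-element subset of $\{1,\dots,n\}$ is the symmetric difference of two $i$-element subsets. Applying \eqref{flip} twice, we can therefore remove any two elements from $D$. So $N^k>0$ implies $N^{k-2}>0$ whenever $k\ge2$.

Finally, $N^k>0$ for some even $k$ (compare \cite[Lemma 1]{Fe}). Otherwise every summand in \eqref{todd} would be negative at $t=\frac12$, whereas $N^0\ge0$. It follows that $N^0>0$, and Lemma \ref{min} applies.
\end{proof}

\begin{rem}\label{compare}
The action $[u_0:\lambda u_1:\lambda^2u_2]$ on $\mathbb{CP}^2$ has weights $\{1,2\}$, $\{-1,1\}$, $\{-2,-1\}$. Here $W=\{1,-1,2,-2\}$ satisfies the hypothesis of Theorem \ref{main}. However, $A=\{1,1,2\}$ and $2\in A_1\cap A_2$, so the hypothesis of Theorem \ref{abs} fails. Thus, with the multiplicities specified in \cite{J}, Theorem \ref{main} is not a formal consequence of Theorem \ref{abs}. Conversely, the rotation of $(S^2)^5$ with speeds $1,1,1,1,4$ satisfies the hypothesis of Theorem \ref{abs} with $i=2$, but not that of Theorem \ref{main}.
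\end{rem}

As applications, we recover the two results of \cite{J} in which only sums of three weights are excluded. The first contains the criterion of \cite{G}.

\begin{cor} \cite[Theorem 1.2]{J}
Let the circle act symplectically on a closed symplectic manifold of dimension $2n\le10$, with a non-empty finite fixed point set. Suppose that there are positive integers $a_1,\dots,a_n$ such that the weights at every fixed point are $\pm a_1,\dots,\pm a_n$ for some choice of signs. If $\pm a_j\pm a_k\pm a_m\neq0$ whenever $j<k<m$, then the action is Hamiltonian.
\end{cor}

\begin{proof}
For $n=1$, apply Theorem \ref{main}. Let $n\ge2$, and note that $A=\{a_1,\dots,a_n\}$. If the condition of Theorem \ref{abs} fails for $i$, then $a_S=a_T$ for some $S,T$ with $|S|=i$ and $|S\triangle T|$ odd. Since $|S\triangle T|$ can be neither $1$ nor $3$, we have $n=5$ and $a_S=\frac12(a_1+\dots+a_5)$. If this happened for both $i=1$ and $i=2$, we would have $a_j=a_k+a_m$ with $k\ne m$. The three indices would be distinct by positivity, contrary to the hypothesis. So Theorem \ref{abs} applies.
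\end{proof}

For the second we use, as in \cite{J}, the terms of lowest order. We also use the fact that if $w$ is a weight at some fixed point, then $-w$ is a weight at some fixed point \cite{H}, \cite[Theorem 3.5]{L}.

\begin{cor} \cite[Theorem 1.3]{J}
Let the circle act symplectically on a closed symplectic manifold of dimension six, with a non-empty finite fixed point set. If no three members of $W$ add up to zero, then the action is Hamiltonian.
\end{cor}

\begin{proof}
Suppose not. By Lemma \ref{min}, applied to the action and to its reverse, $N^0=N^3=0$. Let $-s_p$ be the sum of the negative weights at $p$. The summand of $p$ in \eqref{todd} is $(-1)^{d_p}t^{s_p}(1+O(t))$ near $t=0$. The terms of lowest order must cancel, so $s_p=s_q$ for some $p,q$ with $d_p=1$ and $d_q=2$. Since $-s_p$ is a weight, $s_p$ belongs to $W$. Together with the two negative weights at $q$, it gives three members of $W$ with sum zero.
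\end{proof}

\end{document}
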